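# A short proof that strongly hyperbolic geodesic currents are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jyothis and Martínez-Granado proved that positive combinations of Liouville currents, transferred from finite covers of a closed hyperbolic surface, are strongly hyperbolic and dense in the space of geodesic currents. We give a short elementary proof of both statements. Strong hyperbolicity follows by cutting a box of geodesics into unit boxes and applying Ptolemy's identity to one well-chosen summand. Density follows from the density of weighted closed geodesics, residual finiteness, and the iteration of one Dehn twist.

## 1. Introduction

Let $X=\Gamma\backslash\mathbb D$ be a closed orientable hyperbolic surface. Let $\mathcal G$ be the space of unoriented geodesics of the hyperbolic plane $\mathbb D$, that is, of unordered pairs of distinct points of $S^1$. A *geodesic current* is a locally finite $\Gamma$-invariant Borel measure on $\mathcal G$. The space $\mathcal C(X)$ of currents carries the weak\* topology. A primitive closed geodesic $\gamma$ defines a current $\delta_\gamma$, the counting measure on its lifts.

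A current $\mu$ has a *dual pseudometric* on $\mathbb D$ [BIPP], given by
$$d_\mu(x,y)=\tfrac12\mu(G[x,y))+\tfrac12\mu(G(x,y]),$$
where $G(I)$ is the set of geodesics meeting the segment $I$ transversely. Following [NŠ, JM], we call $\mu$ *strongly hyperbolic* if there is $\varepsilon>0$ such that, for all $x,y,z,w\in\mathbb D$,
$$e^{\frac\varepsilon2(d_\mu(x,z)+d_\mu(y,w))}\le e^{\frac\varepsilon2(d_\mu(x,y)+d_\mu(z,w))}+e^{\frac\varepsilon2(d_\mu(x,w)+d_\mu(y,z))}.\tag{1}$$

Let $L=|d\xi|\,|d\eta|/|\xi-\eta|^2$ be the Möbius-invariant Liouville measure on $\mathcal G$, and let $Y=H\backslash\mathbb D$ be a finite cover of $X$. The marking of a point $Z\in\operatorname{Teich}(Y)$ induces a homeomorphism $f$ of $S^1$ that conjugates $H$ to a cocompact Fuchsian group. The *Liouville current* $\mathcal L_Z\in\mathcal C(Y)$ is defined by $\mathcal L_Z(E)=L(fE)$. The *transfer map*
$$\Pi_Y:\mathcal C(Y)\to\mathcal C(X),\qquad \Pi_Y(\nu)=\frac1{[\Gamma:H]}\sum_{gH\in\Gamma/H}g_*\nu,$$
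is linear and continuous. Put
$$\mathbb R\operatorname{Teich}^\infty(X)=\Big\{\Pi_Y\Big(\sum_{i=1}^k t_i\mathcal L_{Z_i}\Big):\ Y\to X\text{ a finite cover},\ k\ge1,\ t_i\ge0,\ Z_i\in\operatorname{Teich}(Y)\Big\}.$$

**Theorem** (Jyothis–Martínez-Granado [JM, Theorems A and B, Corollary C]).

**(A)** *The set $\mathbb R\operatorname{Teich}^\infty(X)$ is dense in $\mathcal C(X)$.*

**(B)** *Every current in $\mathbb R\operatorname{Teich}^\infty(X)$ is strongly hyperbolic.*

*In particular, strongly hyperbolic currents are dense in $\mathcal C(X)$.*

### Previous work

To my knowledge, the only existing proof is that of [JM]. For (B), it compares Liouville currents using a distortion theorem for quasisymmetric maps [BŠ] and asymptotics of elliptic integrals. This gives an exponential decay estimate for boxes of geodesics. That estimate is converted into (1) through a series of equivalent forms of strong hyperbolicity, using arguments from [NŠ] and the Gromov hyperbolicity of $d_\mu$ [DM].

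For (A), the proof in [JM] combines the density of weighted closed geodesics with Scott's subgroup separability theorem [S] and Bonahon's description of Thurston's boundary [B2].

A related theorem of Cantrell, Martínez-Granado and Reyes [CMR] says that Green metrics are dense among the metric structures on a non-elementary hyperbolic group. As noted in [JM], these metrics are not known to come from currents, so that result does not give the theorem above.

### What is new

The contribution of this paper is the proof.

The main simplification is in (B). Lemmas 1 and 2 obtain the exact inequality needed on boxes from a covering argument and a comparison with a single summand. Lemma 3 passes directly to (1), with the same constant, for every configuration of four points. We use no quasiconformal theory, elliptic integrals, decay estimates or Gromov hyperbolicity.

For (A), we keep the plan of [JM]: lift a curve to a simple one, degenerate the metric, and transfer. We replace the appeals to Scott's theorem and Thurston's boundary by short direct proofs of the two known special cases that are needed (Lemmas 4 and 5). The argument also shows that one summand suffices. The currents $t\,\Pi_Y(\mathcal L_Z)$, with $Z$ obtained from $Y$ by a power of a Dehn twist, are already dense.

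Beyond textbook hyperbolic geometry and measure theory, we quote only two classical facts.

* **(F1)** The currents $t\delta_\gamma$, with $t>0$ and $\gamma$ a primitive closed geodesic, are dense in $\mathcal C(X)$ ([B1, Proposition 4.4], [B2, Proposition 2]).
* **(F2)** The group $\Gamma$ is residually finite: any finite subset of $\Gamma\smallsetminus\{1\}$ is disjoint from some normal subgroup of finite index. See [H] for a one-page proof.

The other results of [JM], on strong bolicity, CAT(0) metrics and counting, are neither used nor treated here.

## 2. Boxes

Four distinct points $a,b,c,d$ in cyclic order cut $S^1$ into closed arcs $[a,b]$, $[b,c]$, $[c,d]$, $[d,a]$. The *box* $B=[a,b]\times[c,d]$ is the compact set of geodesics joining $[a,b]$ to $[c,d]$. Its *opposite* is $B^\perp=[b,c]\times[d,a]$, so that $B^{\perp\perp}=B$. Integration gives
$$L(B)=\log\frac{|a-c|\,|b-d|}{|a-d|\,|b-c|}.\tag{2}$$

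Call a measure $\lambda$ on $\mathcal G$ a *virtual Liouville current* if $\lambda(E)=L(fE)$ for some homeomorphism $f$ of $S^1$ that conjugates a finite-index subgroup $H\le\Gamma$ to a cocompact Fuchsian group. We need three immediate properties.

**(P1)** *Every element of $\mathbb R\operatorname{Teich}^\infty(X)$ is a finite non-negative combination of virtual Liouville currents.*

Indeed, for $g\in\Gamma$, the measure $g_*\lambda$ is the virtual Liouville current given by $fg^{-1}$ and $gHg^{-1}$.

**(P2)** *For every box $B$, we have $e^{-\lambda(B)}+e^{-\lambda(B^\perp)}=1$.*

This is Bonahon's identity [B2]. For $\lambda=L$, formula (2) reduces it to Ptolemy's theorem,
$$|a-d||b-c|+|a-b||c-d|=|a-c||b-d|.$$
The general case follows because $f$ takes opposite boxes to opposite boxes.

**(P3)** *The set $E$ of geodesics through a given point of $\mathbb D$ has $\lambda(E)=0$.*

Each point of $S^1$ is an endpoint of exactly one geodesic in the closed set $E$. The same holds for $fE$, so $L(fE)=0$ by Fubini's theorem.

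## 3. Strong hyperbolicity

**Lemma 1.** *Let $\mu\in\mathcal C(X)$ and let $\lambda$ be a virtual Liouville current. There is a constant $K$ such that $\mu(B)\le K\lceil\lambda(B)\rceil$ for every box $B$.*

*Proof.* Pushing both measures forward by $f$, we may assume that $\lambda=L$ and that $\mu$ is a locally finite measure invariant under a cocompact Fuchsian group $\Lambda$. Write $\mathrm{PSL}_2(\mathbb R)=\Lambda F$ with $F$ compact, and fix a box $B_0$ with $L(B_0)=1$.

By (2), all boxes of $L$-mass $1$ have the same cross-ratio, so each is an image of $B_0$ under $\mathrm{PSL}_2(\mathbb R)$. Each therefore has $\mu$-mass at most $K:=\mu(FB_0)$. This is finite because $FB_0$ is compact.

Now let $B=[a,b]\times[c,d]$ be any box. As $\xi$ moves from $a$ through $b$ towards $c$, the mass $L([a,\xi]\times[c,d])$ increases continuously from $0$ to $\infty$. Let $\xi_k$ be the point where it equals $k$. The boxes $[\xi_{k-1},\xi_k]\times[c,d]$, for $1\le k\le\lceil L(B)\rceil$, have $L$-mass $1$ and cover $B$. ∎

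The bound on unit boxes is the usual cocompactness argument showing that currents on a closed surface are bounded; compare [BŠ].

**Lemma 2.** *Let $\mu=\sum_i t_i\lambda_i\in\mathcal C(X)$ be a finite non-negative combination of virtual Liouville currents. There is $\varepsilon>0$ such that*
$$e^{-\varepsilon\mu(B)}+e^{-\varepsilon\mu(B^\perp)}\ge1\qquad\text{for every box }B.\tag{3}$$

*Proof.* Choose $K>\sum_i t_i$ so large that Lemma 1 holds for $\mu$ and every $\lambda_i$. Put $\varepsilon=1/(2K)$.

If $\mu(B)$ and $\mu(B^\perp)$ are both at most $K$, then both terms in (3) are at least $e^{-1/2}>\frac12$. By symmetry, we may therefore assume that $\mu(B)>K$.

Choose $j$ maximizing $\lambda_j(B^\perp)$. Then
$$\mu(B^\perp)\le K\lambda_j(B^\perp).$$
Since $K<\mu(B)\le K\lceil\lambda_j(B)\rceil$, we have $\lambda_j(B)>1$, and hence
$$\mu(B)\le 2K\lambda_j(B).$$
So the left side of (3) is at least $e^{-\lambda_j(B)}+e^{-\lambda_j(B^\perp)}$, which equals $1$ by (P2). ∎

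The idea of testing strong hyperbolicity on boxes is due to [JM]. We need only one implication, which we prove directly.

**Lemma 3.** *Suppose that a current $\mu$ satisfies (3), and that the geodesics through any given point of $\mathbb D$ form a $\mu$-null set. Then (1) holds with the same $\varepsilon$.*

*Proof.* Fix $x,y,z,w\in\mathbb D$, and put
$$S_0=d_\mu(x,z)+d_\mu(y,w),\quad S_1=d_\mu(x,y)+d_\mu(z,w),\quad S_2=d_\mu(x,w)+d_\mu(y,z).$$
Almost every geodesic misses the four points, and the distance between two of them is the mass of the geodesics separating them. A geodesic contributes to the three sums according to how it partitions the points:

| Partition | $S_0$ | $S_1$ | $S_2$ |
|---|---|---|---|
| all on one side | 0 | 0 | 0 |
| one against three | 1 | 1 | 1 |
| $x,y$ against $z,w$ | 2 | 0 | 2 |
| $x,w$ against $y,z$ | 2 | 2 | 0 |
| $x,z$ against $y,w$ | 0 | 2 | 2 |

Let $U$ and $V$ be the sets of geodesics in the third and fourth rows. The table gives $S_0-S_1\le2\mu(U)$ and $S_0-S_2\le2\mu(V)$. Dividing (1) by its left side, we see that it suffices to prove
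$$e^{-\varepsilon\mu(U)}+e^{-\varepsilon\mu(V)}\ge1.$$
This is trivial if $U$ or $V$ is empty. Otherwise, by (3), it suffices to find a box $B$ with $U\subset B$ and $V\subset B^\perp$.

Orient the geodesics of $U$ and $V$ so that $x$ lies on their left. In the Klein model, $U$ consists of the chords $\{\phi=0\}$, where $\phi$ is an affine function that is positive at $x,y$ and negative at $z,w$. These functions form an open convex set. Hence the initial and terminal points of the geodesics of $U$ fill two connected open sets $I,I'\subset S^1$. In the same way, $V$ gives connected open sets $J,J'$.

Every $u\in U$ crosses every $v\in V$, because $x,y,z,w$ lie in four different components of $\mathbb D\smallsetminus(u\cup v)$. Thus $I\cup I'$ is disjoint from $J\cup J'$. Fix one such pair $u,v$. By connectedness, $I$ and $I'$ lie on opposite sides of $v$, and $J$ and $J'$ lie on opposite sides of $u$.

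So $I,J,I',J'$ are disjoint open arcs, and they occur in this cyclic order, as the endpoints of $u$ and $v$ do. Going around the circle in that direction, let $a,b,c,d$ be the points at which they begin. Then $U\subset[a,b]\times[c,d]$ and $V\subset[b,c]\times[d,a]$. ∎

**Proof of (B).** Let $\mu\in\mathbb R\operatorname{Teich}^\infty(X)$. By (P1) and Lemma 2, it satisfies (3). By (P3) and Lemma 3, it satisfies (1). ∎

If such a current $\mu$ is nonzero, it has full support, so $d_\mu$ is in fact a metric.

## 4. Density

The next lemma is a known consequence of Scott's theorem [S]. We deduce it from (F2) by the standard commutator trick for separating maximal abelian subgroups; compare [L].

**Lemma 4.** *Let $\ell\subset\mathbb D$ be a lift of a closed geodesic of $X$. There is a finite-index subgroup $H\le\Gamma$ such that $\ell$ projects onto a simple closed geodesic of $H\backslash\mathbb D$.*

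*Proof.* Let $\alpha$ generate the stabilizer of $\ell$ in $\Gamma$, and let $\sigma\subset\ell$ be a compact segment whose $\langle\alpha\rangle$-translates cover $\ell$. By proper discontinuity, the set
$$\Phi=\{g\in\Gamma:\ g\sigma\cap\sigma\neq\emptyset,\ g\ell\ne\ell\}$$
is finite. No $g\in\Phi$ commutes with $\alpha$, since $g\alpha g^{-1}$ has axis $g\ell\neq\ell$. By (F2), some finite-index normal subgroup $H$ contains none of the commutators $[g,\alpha]$ with $g\in\Phi$.

Suppose that $h\ell$ crosses $\ell$ for some $h\in H$. The crossing point lies in $\alpha^{-m}\sigma\cap h\alpha^n\sigma$ for some $m,n$, so $g=\alpha^mh\alpha^n$ belongs to $\Phi$. But $g$ equals $\alpha^{m+n}$ in $\Gamma/H$, so $[g,\alpha]\in H$. This is a contradiction. ∎

The next lemma is a special case of the Thurston–Bonahon description of the boundary of Teichmüller space [B2]. It can be read off from boxes.

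**Lemma 5.** *Let $s$ be a simple closed geodesic on a closed orientable hyperbolic surface $Y=H\backslash\mathbb D$. Let $T$ be a Dehn twist about $s$, and let $\lambda_n$ be the Liouville current of the marked surface $(Y,T^n)$. Then $\delta_s$ is a limit of positive multiples of the currents $\lambda_n$.*

*Proof.* Take $T$ to be supported in a thin collar of $s$. By definition, $\lambda_n(E)=L(\tau^nE)$, where $\tau$ is the boundary map of a lift of $T$. Any lift may be used, since two lifts of $T^n$ differ by an element of $H$.

The lifts of $s$ cut $\mathbb D$ into open *pieces*. Each piece $P$ is the universal cover of a component of $Y\smallsetminus s$, so it is the interior of the convex hull of a Cantor set $\partial_\infty P\subset S^1$. One lift of $T$ is the identity on $P$ outside the lifted collars. Its boundary map $\tau_P$ fixes $\partial_\infty P$ pointwise.

*Step 1: the masses stay bounded away from the lifts of $s$.* A geodesic $u$ that is not a lift of $s$ meets some piece $P$. Both open arcs between the endpoints of $u$ then meet the Cantor set $\partial_\infty P$, and so each contains at least two of its points. Hence $u$ lies in the interior of a box $B$ with all four corners in $\partial_\infty P$. For this box,
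$$\lambda_n(B)=L(\tau_P^nB)=L(B)\qquad\text{for all }n.$$

*Step 2: the mass of some box tends to infinity.* Let $P,P'$ be the two pieces adjacent to a lift of $s$. Across the collar of that lift, the twist shears by one full period. Thus $\tau_P$ acts on $\partial_\infty P'$ as a generator $\beta$ of the stabilizer of the lift in $H$. Note that $\beta$ preserves $P'$.

Let $a$ and $c$ be the attracting and repelling fixed points of $\beta$. Choose $b\in\partial_\infty P$ and $d\in\partial_\infty P'$, both different from $a$ and $c$. Then $\tau_P^n$ fixes $a,b,c$, while $\tau_P^nd=\beta^nd\to a$. By (2),
$$\lambda_n([a,b]\times[c,d])\to\infty.$$

*Step 3: normalization.* Take an open ball in $\mathbb D$ whose $H$-translates cover $\mathbb D$. Choose a continuous compactly supported function $\psi\ge0$ on $\mathcal G$ that equals $1$ on the open set of geodesics meeting this ball. Any compact set $E\subset\mathcal G$ is covered by a finite number $N_E$ of $H$-translates of that open set. Therefore
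$$\lambda_n(E)\le N_E\,m_n,\qquad\text{where } m_n=\int\psi\,d\lambda_n.$$

By weak\* compactness, a subsequence of $\lambda_n/m_n$ converges to a current $\nu\in\mathcal C(Y)$ with $\int\psi\,d\nu=1$. The same inequality and Step 2 give $m_n\to\infty$. By Step 1, $\nu$ therefore vanishes near every geodesic that is not a lift of $s$. The lifts of $s$ form a single $H$-orbit, so $\nu$ is a positive multiple of $\delta_s$. ∎

**Proof of (A).** Let $\gamma$ be a primitive closed geodesic of $X$, with a lift $\ell\subset\mathbb D$. By Lemma 4, $\ell$ projects onto a simple closed geodesic $s$ in some finite cover $Y$. The current $\Pi_Y(\delta_s)$ is nonzero and is carried by the single orbit $\Gamma\ell$, so it is a positive multiple of $\delta_\gamma$.

By Lemma 5 and the continuity of $\Pi_Y$, every positive multiple of $\delta_\gamma$ is a limit of currents of the form $t\,\Pi_Y(\lambda_n)$ with $t>0$. These currents lie in $\mathbb R\operatorname{Teich}^\infty(X)$, so (F1) completes the proof. ∎

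## References

[B1] F. Bonahon, *Bouts des variétés hyperboliques de dimension 3*, Ann. of Math. 124 (1986), 71–158.

[B2] F. Bonahon, *The geometry of Teichmüller space via geodesic currents*, Invent. Math. 92 (1988), 139–162.

[BŠ] F. Bonahon and D. Šarić, *A Thurston boundary for infinite-dimensional Teichmüller spaces*, Math. Ann. 380 (2021); arXiv:1805.05997.

[BIPP] M. Burger, A. Iozzi, A. Parreau and M. B. Pozzetti, *Currents, systoles, and compactifications of character varieties*, Proc. London Math. Soc. 123 (2021); arXiv:1902.07680.

[CMR] S. Cantrell, D. Martínez-Granado and E. Reyes, *A geometric correspondence for reparameterizations of geodesic flows*, arXiv:2605.02585 (2026).

[DM] L. De Rosa and D. Martínez-Granado, *Dual spaces of geodesic currents*, arXiv:2211.05164.

[H] J. Hempel, *Residual finiteness of surface groups*, Proc. Amer. Math. Soc. 32 (1972), 323.

[JM] M. Jyothis and D. Martínez-Granado, *Geodesic currents of coarse negative curvature*, arXiv:2605.14469 (2026).

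[L] D. D. Long, *Immersions and embeddings of totally geodesic surfaces*, Bull. London Math. Soc. 19 (1987), 481–484.

[NŠ] B. Nica and J. Špakula, *Strong hyperbolicity*, Groups Geom. Dyn. 10 (2016), 951–964.

[S] P. Scott, *Subgroups of surface groups are almost geometric*, J. London Math. Soc. 17 (1978), 555–565; correction, ibid. 32 (1985), 217–220.
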